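\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\Ig}{\mathfrak{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\fff}{\mathfrak{f}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\III}{\mathrm{III}}
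\newcommand{\Hay}{H(\sgn)}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of the Bost-Connes phase transition\\ for function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the classification of the KMS$_\beta$ states of Jacob's system $(C_{k,\infty},\sigma_t)$, for every function field $k$, every place $\infty$ and every $\beta>0$. It includes the type $\III_{q^{-\beta d_\infty}}$ of the high-temperature state, as corrected by Neshveyev and Rustad. The proof rests on one formula, which writes the measure of a KMS$_\beta$ state as an average over ideals with weights $\N\aaa^{-s}$, for any $s>1$ such that $s\geqslant\beta$. Taking $s=\beta$ gives the low-temperature states. Letting $s$ tend to $1$ gives both the uniqueness and the type at high temperature. Apart from Hayes' theory, on which the system is built, the arithmetic input is a count of lattice points in a ball. No $L$-function and no theorem on the distribution of primes is used.
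\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\paragraph*{Statement of the main results.} Fix a global function field $k$ with constant field $\F_q$, and a place $\infty$ of degree $d=d_\infty$. Jacob \cite{Jac} attached to these data a $C^*$-dynamical system $(C_{k,\infty},(\sigma_t))$, on which the Galois group $G=\Gal(K/k)$ of Hayes' class field $K$ acts continuously and faithfully by symmetries. Write $K_\beta$ for its set of KMS$_\beta$ states and $\EE(K_\beta)$ for the set of extremal ones, with the weak$^*$ topology. We will reprove the main theorem of \cite{Jac}, with the correction made in \cite{NesRus}. It consists of the following statements.

\medskip
\emph{For $\beta>1$} (Theorem \ref{low}), the space $\EE(K_\beta)$ is principal homogeneous under $G$. It is equivariantly homeomorphic to the space $X^\adm$ of admissible characters. Its elements are Gibbs states of type $\I_\infty$, with partition function $\zeta_{k,\infty}$.

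\medskip
\emph{For $0<\beta\leqslant 1$} (Theorems \ref{high} and \ref{type}), there is exactly one KMS$_\beta$ state. It is a factor state of type $\III_{q^{-\beta d}}$.

\medskip
Here is the idea. A KMS$_\beta$ state is the same thing as a probability measure $m$ on the unit space $X$ of Jacob's groupoid such that $m(\aaa Y)=\N\aaa^{-\beta}m(Y)$ for all ideals $\aaa$ and all Borel sets $Y$. We will see (Proposition \ref{average}) that for \emph{every} $s>1$ with $s\geqslant\beta$, and every modulus $\fff$, there is a probability measure $\nu_s$ such that
$$m\;=\;\frac{\sum_\aaa \N\aaa^{-s}\,\aaa_*\nu_s}{\sum_\aaa \N\aaa^{-s}},$$
where $\aaa$ runs over the ideals prime to $\fff$. When $\beta>1$, the case $s=\beta$ is the classification. When $\beta\leqslant 1$, we may let $s$ tend to $1$. The pair formed by the degree and the ray class of $\aaa$ then has an almost translation invariant distribution, and this forces an invariance property of $m$, whatever the measures $\nu_s$ are. Translating the ray class gives uniqueness. Translating the degree gives the type.

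No result proved in \cite{Jac} or \cite{NesRus} is used. We rely on Hayes' theory, recalled in subsection \ref{hayes}, on the basic properties of KMS states and groupoid $C^*$-algebras, and on the description of Connes' invariant $S$ as a ratio set, recalled in subsection \ref{typesec}. The presentation of $C_{k,\infty}$ by generators and relations, which is also established in \cite{Jac}, is not needed and is not discussed.

\paragraph*{Outline.} Section 1 recalls Hayes' theory and counts the ideals of given degree in a ray class. Section 2 recalls the construction of the system and translates the KMS condition into a condition on measures. Section 3 proves the averaging formula and deduces the three theorems from it.

\paragraph*{Literature on the Bost-Connes phase transition.} Jacob's proof of uniqueness follows Bost and Connes \cite{BosCon}, and goes through outer automorphisms of an infinite tensor product factor. For $\QQ$, the theory was simplified by Laca \cite{Lac} and Neshveyev \cite{Nes}, and their approach was extended to number fields by Laca, Larsen and Neshveyev \cite{LLN}. The simplest earlier proof that we know for function fields is that of Neshveyev and Rustad \cite{NesRus}, who treat a larger family of systems. They identify Jacob's system with an adelic one, and reduce to a finite extension with its ramified primes removed. They prove uniqueness by computing an orthogonal projection on characters and using the regularity of $L$-functions at $1$. They obtain the type by a separate argument, which uses the \v{C}ebotarev theorem with prescribed degree, asymptotic ratio sets of product measures, and a passage to the limit over finite extensions.

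All of these steps are replaced here by Proposition \ref{average} and Lemma \ref{reiter}. For uniqueness, our arithmetic input is of the same depth as theirs, and the gain is in the argument. For the type, the gain is also arithmetic, since we count ideals and never primes.

Several ingredients are not new. The passage from states to measures is due in general to Renault \cite{Ren}, and it appears together with the low-temperature argument in \cite{Lac} and \cite{LLN}. Comparing $\beta\leqslant1$ with exponents $s>1$ is done in \cite{LLN} for a numerical Euler product. Proposition \ref{average} is an instance of two principles found in the work of Afsar, Larsen and Neshveyev \cite{ALN} on Toeplitz algebras: the inclusion-exclusion inequalities satisfied by a KMS state persist when $\beta$ increases, and their solutions are Gibbs sums where the zeta function converges. These inequalities also define the subconformal measures of Laca and Schulz \cite{LacSch}. The count in Lemma \ref{count} is classical, and so is the use of almost invariant averages to show that a bounded function on a group is constant. What we have not found in the literature is the use of the averaging formula with $s\rightarrow1$, and the resulting common proof of uniqueness and type.

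\paragraph*{Notations.} The indicator function of a set $Y$ is $1_Y$. If $m$ is a measure and $u$ a function, $u\,m$ is the measure with density $u$. If $T$ is a map, $T_*m$ is the image measure. A space is \emph{principal homogeneous} under a group if it is nonempty and every orbit map is a homeomorphism onto it. We write $\aaa\chi$ for the character denoted $\chi^\aaa$ in \cite{Jac}.

\section{Function fields, Hayes modules, and ray classes}

\subsection{Function fields}

Let $\OO\subset k$ be the ring of functions that are regular away from $\infty$. Its unit group is $\F_q^*$. Let $\FF_\OO$ be its group of fractional ideals and $\Ig_\OO$ its semigroup of nonzero ideals. The letter $\pp$ always denotes a maximal ideal, and $1$ denotes the ideal $\OO$. The degree of $\ccc\in\FF_\OO$ is defined by $\N\ccc=q^{\deg\ccc}$, where $\N$ is the absolute norm. For $x\in k^*$ we have $\deg(x\OO)=-d\,v_\infty(x)$.

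For $\fff\in\Ig_\OO$, let $\FF(\fff)$ and $\Ig(\fff)$ consist of the elements of $\FF_\OO$ and $\Ig_\OO$ that are prime to $\fff$. For $s>1$, put
$$\zeta_\fff(s)=\sum_{\aaa\in\Ig(\fff)}\N\aaa^{-s}=\prod_{\pp\nmid\fff}(1-\N\pp^{-s})^{-1},\qquad \zeta_{k,\infty}=\zeta_1.$$

Let $k_\infty$ be the completion of $k$ at $\infty$, with valuation ring $\OO_\infty$ and constant field $\F_\infty$. Fix a Haar measure on $k_\infty$. The ring $\OO$ is discrete and cocompact in $k_\infty$, because $k$ is so in its ring of ad\`eles. Hence the same holds for every $\ccc\in\FF_\OO$, and $\vol(k_\infty/\ccc)=\N\ccc\cdot\vol(k_\infty/\OO)$.

Fix a sign function, that is, a morphism $\sgn:k_\infty^*\rightarrow\F_\infty^*$ which is the identity on $\F_\infty^*$. Call $x$ \emph{positive} if $\sgn(x)=1$, and choose a positive uniformizer $\varpi$. By Hensel's lemma, the elements of $1+\varpi\OO_\infty$ are $(q^d-1)$-th powers, so they are positive. The positive elements of valuation $-j$ therefore form the ball $\varpi^{-j}+\varpi^{1-j}\OO_\infty$.

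\subsection{Hayes modules}\label{hayes}

Let $\Hay$ be the finite set of $\sgn$-normalized rank one Drinfel'd modules. For $\phi\in\Hay$, let $\phi^\tor$ be its $\OO$-module of torsion points and $\phi[\aaa]$ the submodule killed by $\aaa$. Let $H^+$ be the field generated over $k$ by the coefficients of $\phi$. Put $K_\fff=H^+(\phi[\fff])$ and $K=\bigcup_\fff K_\fff$. These fields do not depend on $\phi$ and are abelian over $k$. Put $G_\fff=\Gal(K_\fff/k)$, so that $G_1=\Gal(H^+/k)$ and $G=\varprojlim G_\fff$.

We use the following facts, for which we refer to Hayes \cite{Hay}, especially \S\S 13--16, and to Goss \cite{Gos}, Chapters 4 and 7.

\begin{itemize}
\item[(H1)] We have $\phi[\aaa]\simeq\OO/\aaa$ and $\phi[\aaa]+\phi[\bbb]=\phi[\aaa\cap\bbb]$. The group $\FF_\OO$ acts on $\Hay$ by $(\ccc,\phi)\mapsto\ccc*\phi$. For $\aaa\in\Ig_\OO$, the isogeny $\phi_\aaa:\phi^\tor\rightarrow(\aaa*\phi)^\tor$ is onto, with kernel $\phi[\aaa]$, and $\phi_{\aaa\bbb}=(\bbb*\phi)_\aaa\circ\phi_\bbb$. These constructions commute with Galois conjugation.
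\item[(H2)] The Artin map $\FF(\fff)\rightarrow G_\fff$, $\ccc\mapsto\sigma_\ccc$, is onto. Its kernel consists of the ideals $x\OO$ with $x$ positive and $x\equiv1\bmod\fff$. For $\aaa\in\Ig(\fff)$ and $\lambda\in\phi[\fff]$, we have $\sigma_\aaa\phi=\aaa*\phi$ and $\sigma_\aaa\lambda=\phi_\aaa(\lambda)$.
\item[(H3)] The group $G_1$ acts simply transitively on $\Hay$. The action of $\Gal(K_\fff/H^+)$ on $\phi[\fff]$ identifies it with $(\OO/\fff)^*$.
\end{itemize}

\subsection{Ideals of given degree in a ray class}

This subsection contains all the counting that we need. Fix $\fff\in\Ig_\OO$. For $\ccc\in\FF(\fff)$, put
$$[\ccc]=(\deg\ccc,\sigma_\ccc)\in\ZZ\times G_\fff.$$
These pairs form a subgroup $\Gamma_\fff$, which projects onto $G_\fff$. We write it multiplicatively. For $\gamma\in\Gamma_\fff$, let $\deg\gamma$ be its first coordinate, and let $r(\gamma)$ be the number of $\aaa\in\Ig(\fff)$ with $[\aaa]=\gamma$.

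\begin{lemma}\label{count}
The group $\Gamma_\fff$ contains $(d,1)$. There is a constant $\kappa>0$ such that $r(\gamma)=\kappa\,q^{\deg\gamma}$ for all $\gamma\in\Gamma_\fff$ of large enough degree.
\end{lemma}
\begin{proof}
Let $g\in G_\fff$. Since $G_\fff$ is finite, we can write $g=\sigma_\bbb$ with $\bbb\in\Ig(\fff)$. By (H2), the elements of $\Gamma_\fff$ above $g$ have the form $(\deg\bbb+jd,g)$ with $j\in\ZZ$. Also by (H2), the ideals $\aaa\in\Ig(\fff)$ with $\sigma_\aaa=g$ are the $x\bbb$, with $x$ positive and $x\in1+\Lambda$, where $\Lambda=\fff\bbb^{-1}$. The ideal determines $x$, because $1$ is the only positive unit of $\OO$. So the ideals with $[\aaa]=(\deg\bbb+jd,g)$ correspond bijectively to the points of
$$(1+\Lambda)\cap(\varpi^{-j}+B_j),\qquad\text{where }B_j=\varpi^{1-j}\OO_\infty.$$
The open subgroups $B_j$ increase to $k_\infty$, and $k_\infty/\Lambda$ is compact. Hence $\Lambda+B_j=k_\infty$ for large $j$. The intersection above is then a coset of $\Lambda\cap B_j$, and its cardinal is
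$$\frac{\vol(B_j)}{\vol(k_\infty/\Lambda)}=\kappa\,q^{\deg\bbb+jd},\qquad\text{where }\kappa=\frac{\vol(\OO_\infty)}{q^d\,\N\fff\,\vol(k_\infty/\OO)}.$$
This proves the formula, as there are finitely many $g$. The cardinal is nonzero for two consecutive values of $j$, so $(d,1)\in\Gamma_\fff$.
\end{proof}

For $s>1$, define a probability measure on $\Gamma_\fff$ by
$$w_s(\gamma)=\zeta_\fff(s)^{-1}\,r(\gamma)\,q^{-s\deg\gamma}.$$
It is the distribution of $[\aaa]$ when $\aaa\in\Ig(\fff)$ has weight proportional to $\N\aaa^{-s}$.

\begin{lemma}\label{reiter}
For every $\delta\in\Gamma_\fff$, we have $\displaystyle\lim_{s\rightarrow1_+}\sum_{\gamma\in\Gamma_\fff}\abs{w_s(\delta\gamma)-w_s(\gamma)}=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{count}, $\zeta_\fff(s)\rightarrow\infty$, so $w_s(\gamma)\rightarrow0$ for each $\gamma$. Outside a finite set of $\gamma$, independent of $s$, either $\gamma$ and $\delta\gamma$ both have negative degree, or Lemma \ref{count} applies to both. In either case $w_s(\delta\gamma)=q^{(1-s)\deg\delta}w_s(\gamma)$. The sum is therefore at most $\abs{q^{(1-s)\deg\delta}-1}+o(1)$.
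\end{proof}

\section{The $C^*$-dynamical system $(C_{k,\infty},(\sigma_t))$}

\subsection{Characters and their Galois orbits}

Let $X_\phi$ be the compact dual of the countable discrete group $\phi^\tor$, and let $X$ be the disjoint union of the $X_\phi$ over $\phi\in\Hay$. For $\chi\in X_\phi$, $\aaa\in\Ig_\OO$ and $g\in G$, put
$$\aaa\chi=\chi\circ(\aaa^{-1}*\phi)_\aaa\in X_{\aaa^{-1}*\phi},\qquad g\chi=\chi\circ g\in X_{g^{-1}\phi}.$$
By (H1), these are commuting actions of $\Ig_\OO$ and $G$.

Let $X(\fff)$ be the disjoint union of the duals of the finite groups $\phi[\fff]$, so that $X=\varprojlim X(\fff)$. The group $G$ acts on $X(\fff)$ through $G_\fff$. We say that a function on $X$ has \emph{level} $\fff$ if it factors through $X(\fff)$. The functions having some level are dense in $C(X)$. By (H2),
\begin{equation}\label{artin}
\text{for }\aaa\in\Ig(\fff),\text{ the points }\aaa\chi\text{ and }\sigma_\aaa\chi\text{ have the same image in }X(\fff).
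\end{equation}

Dualizing (H1), we see that $\chi\mapsto\aaa\chi$ is a homeomorphism of $X$ onto the clopen set
$$\aaa X=\bigcup_\phi\,\{\chi\in X_\phi\;;\;\chi\text{ is trivial on }\phi[\aaa]\},$$
and that $\aaa X\cap\bbb X=(\aaa\cap\bbb)X$. Put $v_\pp(\chi)=\sup\{n\,;\,\chi\in\pp^nX\}\in\NN\cup\{\infty\}$. The intersection formula and the injectivity of $\chi\mapsto\aaa\chi$ give
\begin{equation}\label{val}
\aaa X=\{\chi\;;\;v_\pp(\chi)\geqslant v_\pp(\aaa)\text{ for all }\pp\},\qquad v_\pp(\aaa\chi)=v_\pp(\aaa)+v_\pp(\chi).
\end{equation}
The \emph{admissible} characters are the points of the closed set $X^\adm=X-\bigcup_\pp\pp X$. When $\bbb\mid\fff$, the function $1_{\bbb X}$ has level $\fff$, so we may view $\bbb X$ as a subset of $X(\fff)$.

\begin{lemma}\label{orbits}
\textup{(1)} Two points of $X(\fff)$ are in the same $G_\fff$-orbit if and only if they belong to the same sets $\bbb X$, for $\bbb\mid\fff$.

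\noindent\textup{(2)} The space $X^\adm$ is principal homogeneous under $G$.
\end{lemma}
\begin{proof}
The sets $\bbb X$ are $G$-invariant. By (H3), it suffices for (1) to consider the action of $(\OO/\fff)^*$ on the dual $D$ of one module $\phi[\fff]\simeq\OO/\fff$. We have $D\simeq\OO/\fff$. Indeed, by the Chinese remainder theorem we may assume $\fff=\pp^n$ with $n\geqslant1$. A character that is nontrivial on $\pp^{n-1}/\pp^n$ then has annihilator $\pp^n$, so it generates $D$ by counting.

Two elements of $\OO/\fff$ differ by a unit exactly when they have the same annihilator. Moreover, $\chi\in D$ is killed by $\bbb^{-1}\fff$ exactly when it is trivial on $\bbb^{-1}\fff\cdot\phi[\fff]=\phi[\bbb]$. This proves (1).

The points of $D$ lying in no $\pp X$ with $\pp\mid\fff$ are the generators of $D$, and $(\OO/\fff)^*$ permutes them simply transitively. By (H3), $G_\fff$ therefore acts simply transitively on the nonempty finite set $X(\fff)-\bigcup_{\pp\mid\fff}\pp X$. Taking the projective limit over $\fff$ gives (2).
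\end{proof}

\subsection{The groupoid and its algebra}

Let $\ccc=\bbb^{-1}\aaa\in\FF_\OO$, with $\aaa,\bbb\in\Ig_\OO$. If $\aaa\chi\in\bbb X$, define $\ccc\chi$ by $\bbb(\ccc\chi)=\aaa\chi$. This does not depend on the choice of $\aaa$ and $\bbb$. By (\ref{val}), $\ccc\chi$ is defined exactly when $v_\pp(\ccc)+v_\pp(\chi)\geqslant0$ for all $\pp$, which is a clopen condition on $\chi$, and then
\begin{equation}\label{valc}
v_\pp(\ccc\chi)=v_\pp(\ccc)+v_\pp(\chi).
\end{equation}
Let $\FF_\chi$ be the set of $\ccc$ for which $\ccc\chi$ is defined. Jacob's groupoid is
$$\GG=\{(\chi,\ccc)\in X\times\FF_\OO\;;\;\ccc\in\FF_\chi\},$$
where $(\chi,\ccc)$ is an arrow from $\chi$ to $\ccc\chi$. The algebra $C_{k,\infty}$ is the maximal $C^*$-completion of $C_c(\GG)$, for the operations
$$(hh')(\chi,\ccc)=\sum_{\ccc'\in\FF_\chi}h(\ccc'\chi,\ccc\ccc'^{-1})\,h'(\chi,\ccc'),\qquad h^*(\chi,\ccc)=\overline{h(\ccc\chi,\ccc^{-1})}.$$
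The flow and the Galois action are given by
$$(\sigma_th)(\chi,\ccc)=\N\ccc^{it}h(\chi,\ccc),\qquad(gh)(\chi,\ccc)=h(g\chi,\ccc).$$
They commute. The action of $G$ is continuous, since the locally constant elements of $C_c(\GG)$ are dense and have open stabilizers. It is faithful by Lemma \ref{orbits} (2).

Call $h\in C_c(\GG)$ \emph{$\ccc$-homogeneous} if it is supported in $X\times\{\ccc\}$. Such elements span $C_c(\GG)$, and the $1$-homogeneous ones form the subalgebra $C(X)$. For $\aaa\in\Ig_\OO$, the indicator function $\mu_\aaa$ of $X\times\{\aaa\}$ is an isometry, and $\mu_\aaa1_Y\mu_\aaa^*=1_{\aaa Y}$ for clopen $Y\subset X$. Finally, each $\chi\in X$ gives a regular representation $\pi_\chi$ on $\ell^2(\FF_\chi)$, defined on the standard basis by
$$\pi_\chi(h)\varepsilon_\ccc=\sum_{\ccc'\in\FF_{\ccc\chi}}h(\ccc\chi,\ccc')\,\varepsilon_{\ccc'\ccc}.$$

\subsection{KMS$_\beta$ states as measures}

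From now on, $\beta>0$. By \cite{BraRob}, \S 5.3.1, a state $\varphi$ is KMS$_\beta$ if and only if
\begin{equation}\label{kms}
\varphi(hh')=\N\ccc^{-\beta}\varphi(h'h)\quad\text{for all }\ccc\text{-homogeneous }h\text{ and all }h'\in C_c(\GG).
\end{equation}

\begin{defi}
A Borel probability measure $m$ on $X$ is \emph{$\beta$-scaling} if $m(\aaa Y)=\N\aaa^{-\beta}m(Y)$ for all $\aaa\in\Ig_\OO$ and all Borel sets $Y$. Equivalently,
\begin{equation}\label{scal}
1_{\aaa X}\,m=\N\aaa^{-\beta}\,\aaa_*m\qquad\text{for all }\aaa\in\Ig_\OO.
\end{equation}
\end{defi}

It is enough to check this for prime $\aaa$. It implies $m(\ccc Y)=\N\ccc^{-\beta}m(Y)$ whenever $\ccc\in\FF_\OO$ is defined on $Y$.

\begin{prop}\label{measures}
The formula $\varphi_m(h)=\int_Xh(\chi,1)\,dm(\chi)$ defines an affine homeomorphism from the set of $\beta$-scaling measures onto $K_\beta$.
\end{prop}
\begin{proof}
Let $m$ be $\beta$-scaling. Then $\varphi_m=\int\langle\pi_\chi(\cdot)\varepsilon_1,\varepsilon_1\rangle\,dm(\chi)$ is a state. In (\ref{kms}) we may take $h'$ to be $\ccc^{-1}$-homogeneous, since the other homogeneous components contribute zero to both sides. The identity is then the change of variables $\chi\mapsto\ccc\chi$.

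Conversely, let $\varphi\in K_\beta$, and let $m$ be its restriction to $C(X)$. Applying (\ref{kms}) to $\mu_\aaa$ and $1_Y\mu_\aaa^*$, for clopen $Y$, shows that $m$ is $\beta$-scaling. Let $h$ be $\ccc$-homogeneous with $\ccc\neq1$, and choose $\pp$ with $v_\pp(\ccc)\neq0$. Let $e_j$ be the indicator function of the clopen set $\{v_\pp=j\}$. By (\ref{kms}) and (\ref{valc}), $\varphi(he_j)=\varphi(e_jhe_j)=0$. Summing over $j<n$ and using the Schwarz inequality, we get
$$\abs{\varphi(h)}=\abs{\varphi(h1_{\pp^nX})}\leqslant\norm{h}\,\N\pp^{-n\beta/2}\qquad\text{for all }n.$$
So $\varphi(h)=0$, and $\varphi=\varphi_m$. Restriction to $C(X)$ is thus a continuous affine bijection from the compact set $K_\beta$ onto the set of $\beta$-scaling measures.
\end{proof}

\section{KMS$_\beta$ states of $(C_{k,\infty},(\sigma_t))$}

\subsection{The averaging formula at any temperature}

The point of the next proposition is that the exponent $s$ need not be equal to $\beta$.

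\begin{prop}\label{average}
Let $m$ be a $\beta$-scaling measure, let $\fff\in\Ig_\OO$, and let $s>1$ satisfy $s\geqslant\beta$. Then
$$\nu_s=\zeta_\fff(s)\prod_{\pp\nmid\fff}\left(1-\N\pp^{\beta-s}\,1_{\pp X}\right)m$$
is a probability measure on $X$, and
\begin{equation}\label{avg}
m=\zeta_\fff(s)^{-1}\sum_{\aaa\in\Ig(\fff)}\N\aaa^{-s}\,\aaa_*\nu_s.
\end{equation}
\end{prop}
\begin{proof}
The maps $\pp_*$ are commuting contractions of the Banach space of finite signed measures on $X$. Let $F$ be a finite set of primes not dividing $\fff$, and let $\langle F\rangle$ be the monoid of ideals that it generates. We have
$$m_F:=\prod_{\pp\in F}\left(1-\N\pp^{-s}\,\pp_*\right)m=\prod_{\pp\in F}\left(1-\N\pp^{\beta-s}\,1_{\pp X}\right)m.$$
To see this, expand both products, and use (\ref{scal}) and the identity $1_{\aaa X}=\prod_{\pp\mid\aaa}1_{\pp X}$ for squarefree $\aaa$.

The first expression shows that $m_F$ has total mass $\prod_{\pp\in F}(1-\N\pp^{-s})$. Since $s\geqslant\beta$, the second shows that $m_F$ is positive and decreases with $F$. So $m_F$ converges in norm to $\zeta_\fff(s)^{-1}\nu_s$ as $F$ grows, and $\nu_s$ is a probability measure. Inverting each operator $1-\N\pp^{-s}\pp_*$ by a geometric series gives
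$$m=\sum_{\aaa\in\langle F\rangle}\N\aaa^{-s}\,\aaa_*m_F.$$
Since $\sum_\aaa\N\aaa^{-s}<\infty$, we may pass to the limit.
\end{proof}

\subsection{Low temperature $1/\beta<1$: the case $s=\beta$}

If $\chi$ is admissible, then $\FF_\chi=\Ig_\OO$, so $\pi_\chi$ acts on $\ell^2(\Ig_\OO)$. Define $H$ by $H\varepsilon_\aaa=(\log\N\aaa)\varepsilon_\aaa$. Then $e^{itH}$ implements $\sigma_t$ in $\pi_\chi$. For $\beta>1$, the partition function is $\Tr(e^{-\beta H})=\zeta_{k,\infty}(\beta)$, and the Gibbs state is
\begin{equation}\label{gibbs}
\varphi_{\beta,\chi}(h)=\frac{\Tr\left(\pi_\chi(h)e^{-\beta H}\right)}{\Tr\left(e^{-\beta H}\right)}=\zeta_{k,\infty}(\beta)^{-1}\sum_{\aaa\in\Ig_\OO}\N\aaa^{-\beta}h(\aaa\chi,1).
\end{equation}

\begin{theo}\label{low}
Let $\beta>1$. The map $\chi\mapsto\varphi_{\beta,\chi}$ is a homeomorphism $X^\adm\rightarrow\EE(K_\beta)$, and $\varphi_{\beta,\chi}\circ g=\varphi_{\beta,g\chi}$ for $g\in G$. The space $\EE(K_\beta)$ is principal homogeneous under $G$, and its elements are factor states of type $\I_\infty$.
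\end{theo}
\begin{proof}
Take $s=\beta$ and $\fff=1$ in Proposition \ref{average}. It says that every $\beta$-scaling measure has the form
$$m=\zeta_{k,\infty}(\beta)^{-1}\sum_{\aaa\in\Ig_\OO}\N\aaa^{-\beta}\,\aaa_*\nu,$$
where $\nu=\zeta_{k,\infty}(\beta)\,1_{X^\adm}\,m$ is a probability measure on $X^\adm$. Conversely, define $m$ by this sum, starting from any probability measure $\nu$ on $X^\adm$. By (\ref{val}), multiplying by $1_{\bbb X}$ keeps exactly the terms with $\bbb\mid\aaa$, which proves (\ref{scal}). Multiplying by $1_{X^\adm}$ keeps exactly the term $\aaa=1$, which recovers $\nu$.

The map $\nu\mapsto m$ is weak$^*$ continuous, as the series converges uniformly in $\nu$. By Proposition \ref{measures} and compactness, $K_\beta$ is thus affinely homeomorphic to the set of probability measures on $X^\adm$. The extreme points of this set are the Dirac masses, and they correspond to the states (\ref{gibbs}). Equivariance is clear from (\ref{gibbs}), and Lemma \ref{orbits} (2) shows that $\EE(K_\beta)$ is principal homogeneous.

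The points $\aaa\chi$ are distinct by (\ref{val}), so an operator commuting with $\pi_\chi(C(X))$ is diagonal. If it also commutes with the $\pi_\chi(\mu_\aaa)$, which send $\varepsilon_1$ to $\varepsilon_\aaa$, it is a scalar. So $\pi_\chi$ is irreducible. By (\ref{gibbs}), the GNS representation of $\varphi_{\beta,\chi}$ is contained in a multiple of $\pi_\chi$. It therefore generates a factor isomorphic to $B(\ell^2(\Ig_\OO))$.
\end{proof}

\paragraph*{Special values.} For $\lambda\in\phi^\tor$, let $e(\phi,\lambda)\in C(X)$ be the function equal to $\chi(\lambda)$ on $X_\phi$ and to $0$ elsewhere. For $\chi\in X^\adm\cap X_\phi$, formula (\ref{gibbs}) reads
$$\varphi_{\beta,\chi}(e(\phi,\lambda))=\zeta_{k,\infty}(\beta)^{-1}\sum_{\aaa*\phi=\phi}\chi(\phi_\aaa(\lambda))\,\N\aaa^{-\beta}.$$
Grouping the ideals by ray classes, using (H2), gives the expressions in terms of partial zeta values that are considered in \cite{Jac}.

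\subsection{High temperature $1/\beta\geqslant1$: the limit $s\rightarrow1$ and uniqueness}

In the rest of the paper, $0<\beta\leqslant1$. The next proposition will be used twice: with $z_n=1$ for uniqueness, and with $g=1$ for the type.

\begin{prop}\label{invariance}
Let $m$ be a $\beta$-scaling measure. Let $z_n:X\rightarrow[0,1]$, for $n\in\ZZ$, be Borel functions such that $z_n(\aaa\chi)=z_{n+\deg\aaa}(\chi)$ for all $n\in\ZZ$, $\aaa\in\Ig_\OO$ and $\chi\in X$. If $f$ has level $\fff$ and $(n,g)\in\Gamma_\fff$, then
$$\int_Xz_n(\chi)f(g\chi)\,dm(\chi)=\int_Xz_0(\chi)f(\chi)\,dm(\chi).$$
\end{prop}
\begin{proof}
For $\gamma=(n,g)\in\Gamma_\fff$, put $u_\gamma(\chi)=z_n(\chi)f(g\chi)$. By (\ref{artin}), $u_\gamma(\aaa\chi)=u_{\gamma[\aaa]}(\chi)$ for all $\aaa\in\Ig(\fff)$. Since $\beta\leqslant1$, formula (\ref{avg}) holds for every $s>1$. It gives, for each $\delta\in\Gamma_\fff$,
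$$\int u_\delta\,dm=\sum_{\gamma\in\Gamma_\fff}w_s(\gamma)\int u_{\delta\gamma}\,d\nu_s.$$
We subtract the same identity for the unit element of $\Gamma_\fff$, with $\gamma$ replaced by $\delta\gamma$ in the sum. Since $\nu_s$ is a probability measure, we get
$$\abs{\int u_\delta\,dm-\int u_1\,dm}\leqslant\norm{f}_\infty\sum_{\gamma\in\Gamma_\fff}\abs{w_s(\gamma)-w_s(\delta\gamma)}.$$
The left side does not depend on $s$. The right side tends to $0$ as $s\rightarrow1$, by Lemma \ref{reiter}.
\end{proof}

\begin{theo}\label{high}
For $0<\beta\leqslant1$, the system has exactly one KMS$_\beta$ state $\varphi_\beta$. It is a $G$-invariant factor state.
\end{theo}
\begin{proof}
We first prove existence. Fix $\chi\in X^\adm$. For a finite set $F$ of primes, consider the probability measure on $X$ which gives to each point $\aaa\chi$, with $\aaa\in\langle F\rangle$, the mass $\N\aaa^{-\beta}\prod_{\pp\in F}(1-\N\pp^{-\beta})$. By (\ref{val}), it satisfies (\ref{scal}) for every prime in $F$. Both sides of (\ref{scal}) are weak$^*$ continuous in $m$, so any cluster point of these measures, as $F$ grows, is $\beta$-scaling.

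Now let $m$ be any $\beta$-scaling measure. Since $\Gamma_\fff$ projects onto $G_\fff$, Proposition \ref{invariance} with $z_n=1$ shows that $m$ is $G$-invariant. Its image in $X(\fff)$ is therefore determined by the masses of the $G_\fff$-orbits. By Lemma \ref{orbits} (1), each orbit is a Boolean combination of the sets $\bbb X$. These sets are stable under intersection, and $m(\bbb X)=\N\bbb^{-\beta}$. So the masses of the orbits are determined, by inclusion-exclusion. As $\fff$ is arbitrary, $m$ is unique.

Proposition \ref{measures} now gives $K_\beta=\{\varphi_\beta\}$. This state is extremal, hence a factor state (\cite{BraRob}, Theorem 5.3.30).
\end{proof}

\subsection{The type $\III_{q^{-\beta d}}$ of the high-temperature state}\label{typesec}

Let $m$ be the $\beta$-scaling measure, and let $M$ be the factor generated by the GNS representation of $\varphi_\beta$. Since $m(\pp^nX)\rightarrow0$, the $\GG$-invariant set on which all the $v_\pp$ are finite has full measure. On this set, $\ccc\chi=\chi$ implies $\ccc=1$, by (\ref{valc}). So $\GG$ coincides there with its orbit equivalence relation $\mathcal{R}$. The GNS representation is $\int^\oplus\pi_\chi\,dm(\chi)$, with cyclic vector $\chi\mapsto\varepsilon_1$. Hence $M$ is the von Neumann algebra of the nonsingular equivalence relation $\mathcal{R}$ on $(X,m)$.

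We use the following general theorem (Feldman and Moore \cite{FelMoo}, \S 2; see also Connes \cite{Con}, \S 3). If the von Neumann algebra $M$ of a countable nonsingular equivalence relation is a factor, then $S(M)\cap\RR_+^*$ is the set of nonzero elements of Krieger's ratio set. This is the set of $t>0$ such that, for every set $A$ of positive measure and every $\epsilon>0$, some partial transformation of the relation maps a non-null subset of $A$ into $A$, with Radon-Nikod\'ym derivative within $\epsilon$ of $t$.

In our case, the derivative of $\chi\mapsto\ccc\chi$ is the constant $q^{-\beta\deg\ccc}$, and $q^{\beta\ZZ}$ is closed and discrete in $\RR_+^*$. For a Borel set $A\subset X$ and $n\in\ZZ$, define a Borel set
$$A_n=\{\chi\in X\;;\;\ccc\chi\in A\text{ for some }\ccc\in\FF_\chi\text{ of degree }n\}.$$
Since $\FF_\OO$ is countable, the theorem becomes
\begin{equation}\label{ratio}
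S(M)\cap\RR_+^*=\{q^{-\beta n}\;;\;n\in\ZZ\text{ and }m(A\cap A_n)>0\text{ whenever }m(A)>0\}.
\end{equation}

\begin{theo}\label{type}
For $0<\beta\leqslant1$, the state $\varphi_\beta$ is of type $\III_{q^{-\beta d}}$.
\end{theo}
\begin{proof}
We must show that the integers $n$ occurring in (\ref{ratio}) are exactly the multiples of $d$.

First take $A=X_\phi$, with $\phi$ such that $m(X_\phi)>0$. If $\chi$ and $\ccc\chi$ both lie in $A$, then $\ccc*\phi=\phi$. By (H2) and (H3), $\ccc$ is principal, so $d$ divides $\deg\ccc$. Thus $A\cap A_n$ is empty unless $d\mid n$.

Conversely, let $d\mid n$ and $m(A)>0$. For $\aaa\in\Ig_\OO$ and $j\in\ZZ$, we have $\aaa\chi\in A_j$ if and only if $\chi\in A_{j+\deg\aaa}$. So Proposition \ref{invariance} applies to $z_j=1_{A_j}$. By Lemma \ref{count}, $(n,1)\in\Gamma_\fff$ for every $\fff$. Hence $\int_{A_n}f\,dm=\int_{A_0}f\,dm$ for all functions $f$ of any level, and so $A_n=A_0$ up to a null set. Since $A\subset A_0$, we obtain $m(A\cap A_n)=m(A)>0$.
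\end{proof}

\end{document}
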